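\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Products of Tate motives generate all motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\one{\mathbf{1}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\fa{\mathfrak{a}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Mixed Tate motives make up a very small part of the derived category
of motives $DM(k;R)$. They are the objects that can be obtained from the
Tate motives $R(j)$ by shifts, cones, and direct sums, and even the motive
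of an elliptic curve is not among them. Totaro discovered that one more
formal operation leads out of this subcategory: for many fields $k$
and rings $R$, the product
$$P=\prod_{m=1}^{\infty}R(0)$$
is not mixed Tate \cite[section 4]{Totaroadjoint}. That raises the
question of how far one can get when products are allowed. We show that
over the complex numbers, with rational coefficients, one gets everything.

More precisely, let $k$ be any field of infinite transcendence degree over
its prime field, such as $\C$, $\R$, or $\Q_p$. Then {\it every object
of $DM(k;\Q)$ can be built from Tate motives by shifts, cones, direct sums,
and products }(Theorem \ref{main}). When $k$ is countable, one product is
enough: {\it the Tate twists of the single motive $P$ generate $DM(k;\Q)$
as a localizing subcategory}. In that case a morphism of arbitrary motives
is an isomorphism as soon as it induces a bijection on maps from the twists
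and shifts of $P$.

There is an integral version, which holds even in the stable homotopy
category $SH(k)$. Following Vishik, call a field {\it flexible }if it is
purely transcendental of infinite degree over some subfield \cite{Vishik}.
Over a flexible field of characteristic zero, the motivic spheres generate
all of $SH(k)$ under limits and colimits. Over $\Q(t_1,t_2,\ldots)$,
the twists of a countable product of sphere spectra generate $SH(k)$ under
colimits alone (Corollary \ref{cellular}). The analogous statements hold
in characteristic $p$ after inverting $p$.

Totaro's paper is the closest earlier work. He examined three particular
subcategories of motives and showed, for many fields, that their inclusions
have no left adjoint. His proofs exhibit motivic cohomology groups that are
not finitely generated, drawing on results of Frey-Jarden, Clemens, Schoen,
and others. Over the fields considered here, our theorem treats all
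subcategories containing the Tate motives at once. No proper localizing
subcategory containing them has a left adjoint to its inclusion,
and if it is generated by compact objects, then the inclusion has no
three-fold right adjoint either (Corollary \ref{adjoints}).

The proof begins with the principle, familiar from the work of Bloch and
Srinivas \cite{BS}, that a very general point is as good as the generic point.
We turn that principle into a morphism of motives. Evaluation at a sequence
of independent points of affine space maps the cohomological motive of the
field $k(x_1,\ldots,x_n)$ to the quotient of $P$ by the corresponding direct
sum, and we show that this map is a pure monomorphism. Next, a pure subobject
of any object $B$ can be rebuilt from $B$ by limits and colimits. Finally,
the motives of rational function fields generate the whole category,
because every function field occurs as a residue field of one of them.

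The hypotheses cannot simply be omitted. Over an algebraically closed
field, the theorem fails with integer or finite coefficients
(Theorem \ref{modl}). In characteristic $p$, it fails with rational
coefficients for fields of transcendence degree at most 1. Granting the
Tate-Beilinson conjecture, it fails for all fields of finite transcendence
degree, so that our hypothesis is then necessary as well as sufficient
(Theorem \ref{charp}). We have not been able to decide the case of number
fields, and we prove nothing toward the Tate-Beilinson conjecture itself.

We end with a separate application of the generic point method, answering
a question from \cite[section 3]{Totaroadjoint}. If the Chow groups
of a scheme of finite type do not grow under any extension of the base field,
then they are finitely generated, provided that the exponential characteristic
is inverted (Theorem \ref{kunneth}). The scheme need not be smooth or proper.

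\section{Notation}
\label{notation}

Let $k$ be a field of exponential characteristic $e$. Throughout,
$\cT(k)$ denotes either $SH(k)[1/e]$, or $DM(k;R)$ for a commutative ring $R$
in which $e$ is invertible. We write $\one$ for the unit object, and $M(X)$
for the object associated to a smooth $k$-scheme $X$ of finite type. In the
stable homotopy category, this means that $M(X)=\Sigma^{\infty}X_+$ and
$\one(b)[a]=S^{a,b}$, with $e$ inverted.

These triangulated categories come from stable $\infty$-categories, and
diagrams, limits and colimits are understood in that sense \cite{Lurie}.
A {\it localizing subcategory }is a strictly full triangulated subcategory
closed under direct sums. It is then closed under direct summands and under
all colimits. We say that a set of objects {\it generates }the smallest
localizing subcategory containing it.

We use the following standard facts. Base change to an extension field $K$
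is written $N\mapsto N_K$.

\medskip
{\it Duality. }The objects $M(X)(j)$, for $X$ smooth and $j\in\Z$, are compact
and generate $\cT(k)$. Every compact object $Y$ is strongly dualizable,
with compact dual $Y^*$ \cite[Theorem 3.2.1]{EK}. So the objects
$M(X)^*(j)$ also generate $\cT(k)$.

{\it Perfection. }Base change along a purely inseparable field extension is
an equivalence \cite[Corollary 2.1.7]{EK}, \cite[Proposition 8.1]{CDint}.

{\it Continuity. }If $k$ is a filtered union of subfields $F$, then the
category of compact objects of $\cT(k)$ is the colimit of those of the
categories $\cT(F)$. Also, if $K$ is the function field of a smooth connected
$k$-scheme $X$, then
$$\Hom(Y_K,N_K)=\colim_{U}\Hom(Y\otimes M(U),N)$$
for compact objects $Y$ and $N$, where $U$ runs over the nonempty open
subsets of $X$ \cite[Proposition C.12]{Hoyois},
\cite[sections 4.3 and 11.1]{CDtri}.

{\it The Gysin isomorphism. }For a closed subset $Z$ of a smooth scheme $X$,
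define $\Gamma_Z(X)$ by the exact triangle
$$\Gamma_Z(X)\arrow M(X)^*\arrow M(X-Z)^*.$$
By excision, $\Gamma_Z(X)$ is additive for finite disjoint unions of closed
subsets. If $Z$ is smooth of codimension $c$, a trivialization of its normal
bundle gives an isomorphism $\Gamma_Z(X)\cong M(Z)^*(-c)[-2c]$,
natural under restriction to open subsets of $X$
\cite[section 3, Theorem 2.23]{MV}.

\medskip
For a field extension $K/k$, base change has a right adjoint
$\cT(K)\arrow \cT(k)$, which we call pushforward. It commutes with Tate
twists. Write $G(K/k)$ for the pushforward of $\one$. If $K$ is the function
field of a smooth connected $k$-scheme $X$, then continuity gives that
$$G(K/k)\cong\colim_U M(U)^*,$$
with $U$ running over the nonempty open subsets of $X$. We abbreviate
$G(k(x_1,\ldots,x_n)/k)$ to $G_n$.

\begin{lemma}
\label{faithful}
Let $F$ be an infinite field and $K$ an extension field. Suppose that $K/F$
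is purely transcendental, or that $\cT=DM(-;\Q)$. Then base change from $F$
to $K$ is faithful on compact objects.
\end{lemma}

\begin{proof}
Every nonempty open subset $U$ of $A^n_F$ has a rational point, and so
$\Hom(Y,N)\arrow \Hom(Y\otimes M(U),N)$ is injective. By continuity, that
proves the lemma for all purely transcendental extensions. For $DM(-;\Q)$,
continuity and perfection now reduce us to a finite separable extension,
say of degree $d$. In that case $\Hom(Y_K,N_K)=\Hom(Y\otimes M(\Spec K),N)$,
and $M(\Spec K)\arrow \one$ is split by $1/d$ times the transfer.
\end{proof}

\section{Pure subobjects in triangulated categories}

In this section, $\cT$ is the homotopy category of any compactly generated
stable $\infty$-category, and $\cT^c$ is the subcategory of compact objects.
A morphism $A\arrow B$ is a {\it pure monomorphism }if
$\Hom(Y,A)\arrow \Hom(Y,B)$ is injective for every compact $Y$.
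It is {\it phantom }if all these homomorphisms are zero \cite{Krause}.
In an exact triangle $A'\arrow A\arrow B$, the first map is phantom exactly
when the second is a pure monomorphism. We say that $\cT^c$ is {\it countable }if
it is equivalent to a category with countably many morphisms.

\begin{theorem}
\label{pure}
Let $A\arrow B$ be a pure monomorphism in $\cT$.

(1) Every localizing subcategory that contains $B$ and is closed under
products also contains $A$.

(2) If $\cT^c$ is countable, then $A$ is in the localizing subcategory
generated by $\prod_{m=1}^{\infty}B$.
\end{theorem}

Part (1) can also be deduced from the reflection theorem of Ragimov and
Schlank \cite{RS} together with Krause's theory of smashing subcategories
\cite{Krause}. We give a direct argument, which shows how $A$ is assembled.

For part (2), we need {\it reduced powers}. For an object $E$, let $E^{\flat}$
be the cone of $\oplus_{m=1}^{\infty}E\arrow \prod_{m=1}^{\infty}E$. This is an
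exact functor of $E$. For $Y$ compact, $\Hom(Y,E^{\flat})$ is the group of
sequences in $\Hom(Y,E)$, modulo those that are eventually zero. In particular,
the diagonal $E\arrow E^{\flat}$ is a pure monomorphism. The first part
of the next lemma is a form of the classical saturation property of reduced
powers. The second is due to Neeman and to Christensen-Strickland
\cite{NeemanBA, CS}.

\begin{lemma}
\label{phantom}
Suppose that $\cT^c$ is countable. Then every phantom map into a reduced
power $E^{\flat}$ is zero, and every composite of two phantom maps is zero.
\end{lemma}

\begin{proof}
Write $h(E)$ for $\Hom(-,E)$, viewed in the abelian category of additive
presheaves on $\cT^c$. We first note that if $h(J)$ is injective, then every
phantom map into $J$ is zero. Indeed, by Brown representability the functor
$X\mapsto\Hom(h(X),h(J))$ is represented by some object $J'$. The natural map
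$J\arrow J'$ is bijective on maps from compact objects, and hence is an
isomorphism. So $\Hom(X,J)=\Hom(h(X),h(J))$ for all $X$.

By Baer's criterion, $h(J)$ is injective if, for every compact $Y$ and every
subfunctor $\fa\subset h(Y)$, each map $\fa\arrow h(J)$ extends to $h(Y)$.
Since $\cT^c$ is countable, $\fa$ is generated by a sequence of morphisms
$x_n\colon X_n\arrow Y$ in $\cT^c$. Let $\fa_N$ be generated by
$x_1,\ldots,x_N$, and form the exact triangle
$$W_N\arrow X_1\oplus\cdots\oplus X_N\arrow Y.$$
This triangle shows that, for any object $E$, every map $\fa_N\arrow h(E)$
extends to $h(Y)$.

Now take a map $\varphi\colon\fa\arrow h(E^{\flat})$, and represent
$\varphi(x_n)$ by a sequence of maps $e_{n,m}\colon X_n\arrow E$. There are
integers $m_1<m_2<\cdots$ such that, for all $m\geq m_N$, the map
$(e_{1,m},\ldots,e_{N,m})$ vanishes on $W_N$. For $m_N\leq m<m_{N+1}$, we can
therefore choose $y_m\colon Y\arrow E$ with $y_mx_n=e_{n,m}$ for all $n\leq N$.
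The sequence $(y_m)$ extends $\varphi$. Thus $h(E^{\flat})$ is injective,
which proves the first statement.

Let $C$ be the cone of $E\arrow E^{\flat}$, so that
$h(C)=h(E^{\flat})/h(E)$. We claim that $h(C)$ is also injective. Given
$\varphi\colon\fa\arrow h(C)$, its restriction to $\fa_N$ extends to the
projective object $h(Y)$, and so it lifts to a map
$\psi_N\colon\fa_N\arrow h(E^{\flat})$. On $\fa_N$, the difference
$\psi_{N+1}-\psi_N$ takes values in $h(E)$, and hence extends to a map
$h(Y)\arrow h(E)$. So we can correct the maps $\psi_N$, one after another,
to make them compatible. The resulting lift of $\varphi$ extends to $h(Y)$,
proving the claim.

Finally, let $X\arrow X'\arrow E$ be two phantom maps. The composite
$X'\arrow E^{\flat}$ is zero, and so $X'\arrow E$ lifts to $C[-1]$.
The resulting map $X\arrow C[-1]$ is phantom, and hence zero.
\end{proof}

\begin{proof}
(Theorem \ref{pure}) (1) Let $\cS$ be a localizing subcategory that is closed
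under products. Let $\cS'$ be the class of objects that admit a pure
monomorphism to an object of $\cS$. We have to show that $\cS'=\cS$.

We first show that if $A\arrow B$ is a pure monomorphism with $B$ in $\cS$,
then its cone $C$ is in $\cS'$. Write $C$ as the colimit of compact objects
$C_i$ over a directed set $I$ \cite[section 5.3]{Lurie}. Each map $C_i\arrow C$
lifts to a map $s_i\colon C_i\arrow B$. These lifts need not be compatible.
Nonetheless, they give a map of $I$-diagrams
$$C_i\arrow\prod_{j\geq i}C_j\arrow \prod_{j\geq i}B,$$
where the products are made into diagrams by the projections. (The first map
is the unit for right Kan extension from the underlying set of $I$ to $I$.)
Taking the colimit gives a map $C\arrow B'$ with $B'$ in $\cS$. Let $Y$ be
compact, and suppose that $x\colon Y\arrow C$ maps to zero in $B'$. Then for
some $i$, $x$ comes from a map $x_i\colon Y\arrow C_i$ whose image in
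$\prod_{j\geq i}B$ is zero. In particular $s_ix_i=0$, and composing with
$B\arrow C$ gives that $x=0$. So $C\arrow B'$ is a pure monomorphism.

Starting with any object $A_0=A$ of $\cS'$, we can therefore construct exact
triangles
$$A_{n+1}\arrow A_n\arrow B_n$$
for all $n\geq 0$, with $B_n$ in $\cS$ and with the first map phantom.
The homotopy limit of the tower $A_n$ is the fiber of the endomorphism $1-s$
of $\prod_n A_n$, where $s$ is given by the transition maps. Since $s$ is
phantom, $1-s$ is an isomorphism, and so $\holim A_n=0$. Let $T_n$ be the cone
of $A_n\arrow A$. It is an extension of $B_0,\ldots,B_{n-1}$, and so it lies
in $\cS$. Hence $A\cong\holim T_n$ lies in $\cS$.

(2) Let $\cS$ be generated by $\prod_{m=1}^{\infty}B$. It contains $B$, as a
summand, and hence it contains $B^{\flat}$. Let $A_1$ be the fiber of
$A\arrow B$. Since $A_1\arrow A$ is phantom, so is
$A_1^{\flat}\arrow A^{\flat}$. The latter map is then zero by Lemma
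\ref{phantom}. So $A_1^{\flat}$ is a summand of $B^{\flat}[-1]$, and it lies
in $\cS$.

Let $A_2$ be the fiber of the diagonal $A_1\arrow A_1^{\flat}$. The cone of
the composite $A_2\arrow A_1\arrow A$ is an extension of $B$ and $A_1^{\flat}$,
and so it lies in $\cS$. But that composite is zero, again by Lemma
\ref{phantom}. Therefore $A$ is a summand of the cone.
\end{proof}

\section{The motives of rational function fields}

The result of this section holds over an arbitrary field.

\begin{theorem}
\label{rational}
For any field $k$, the objects $G_n(j)$ with $n\geq 1$ and $j\geq 0$
generate $\cT(k)$.
\end{theorem}

The proof uses a motivic form of Milnor's exact sequence for the $K$-theory
of a rational function field \cite[Theorem 2.3]{Milnor}. Splittings of this
kind, for pro-objects, appear in the work of Bondarko
\cite[Corollary 3.4.2]{Bondarko} and D\'eglise \cite[section 4.2]{Deglise}.

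\begin{lemma}
\label{milnor}
Let $L$ be a finite separable extension of a field $K$ (possibly $L=K$).
Then $G(L/K)(-1)[-1]$ is a direct summand of $G(K(x)/K)$ in $\cT(K)$.
\end{lemma}

\begin{proof}
Take the colimit of the triangles that define $\Gamma_Z(A^1_K)$, as $Z$ runs
over the finite sets of closed points. This gives an exact triangle
$$\bigoplus_z\Gamma_z(A^1_K)\arrow \one\arrow G(K(x)/K).$$
For each closed point $z$, the map $\one\arrow M(A^1_K-z)^*$ is split by a
rational point of $A^1_K-z$. So the first map is zero on every summand, and
$$G(K(x)/K)\cong \one\oplus\bigoplus_z\Gamma_z(A^1_K)[1].$$
By the primitive element theorem, some $z$ has residue field $L$. This point
is smooth over $K$, and the Gysin isomorphism identifies $\Gamma_z(A^1_K)[1]$
with $G(L/K)(-1)[-1]$.
\end{proof}

\begin{proof}
(Theorem \ref{rational}) Passing to the perfect closure of $k$ changes neither
$\cT(k)$ nor the topological space $A^n_k$, and so it takes $G_n$ to $G_n$.
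Thus we can assume that $k$ is perfect. Let $\cS$ be the localizing
subcategory generated by the given objects.

Let $K$ be the function field of a $k$-variety of dimension $d$. Then $K$ is
finite and separable over some subfield $k(x_1,\ldots,x_d)$. Pushing Lemma
\ref{milnor} forward to $k$ shows that $G(K/k)(-1)[-1]$ is a summand of
$G_{d+1}$. The case $L=K$ of the lemma shows in the same way that $G_n(-1)[-1]$
is a summand of $G_{n+1}$ for each $n$. So $G(K/k)(-r)[-r]$ is a summand
of $G_{d+r}$ for every $r\geq 1$. It follows that $G(K/k)(j)$ is in $\cS$
for all integers $j$.

We now show by induction on $\dim Z$ that all twists of $\Gamma_Z(X)$
are in $\cS$, for every closed subset $Z$ of a smooth scheme $X$. That is clear
for $Z$ empty. Otherwise, let $d=\dim Z$, and let $Z_1,\ldots,Z_s$ be the
irreducible components of dimension $d$, with codimensions $c_1,\ldots,c_s$
in $X$. For each closed subset $Z'\subset Z$ of dimension less than $d$,
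there is an exact triangle
$$\Gamma_{Z'}(X)\arrow\Gamma_Z(X)\arrow\Gamma_{Z-Z'}(X-Z').$$
Take the colimit over all such $Z'$. By induction, all twists of the colimit
on the left are in $\cS$. Since $k$ is perfect, once $Z'$ is large enough,
$Z-Z'$ is a disjoint union of smooth dense open subsets of the $Z_i$
with trivial normal bundles. Fix trivializations for one such $Z'$.
The Gysin isomorphism then identifies the colimit on the right with
$$\bigoplus_{i=1}^s G(k(Z_i)/k)(-c_i)[-2c_i].$$
All twists of this object are in $\cS$, and the induction is complete.

Taking $Z=X$, we find that $\cS$ contains all the objects $M(X)^*(j)$.
So $\cS=\cT(k)$.
\end{proof}

\section{Products of Tate motives}

Recall that $k$ is flexible if $k=k_0(t_i: i\in I)$ for some field $k_0$
and an infinite set of independent variables $t_i$. Any finitely generated
extension of a flexible field is again flexible. Here is the main result.

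\begin{theorem}
\label{main}
Assume one of the following.

(A) The field $k$ has infinite transcendence degree over its prime field,
and $\cT(k)=DM(k;\Q)$.

(B) The field $k$ is flexible, and $\cT(k)$ is $SH(k)[1/e]$, or $DM(k;R)$ for
any commutative ring $R$ in which $e$ is invertible.

Then the only localizing subcategory of $\cT(k)$ that contains $\one(j)$
for all $j\geq 0$ and is closed under products is $\cT(k)$ itself.

Suppose in addition that $k$ is countable, and that $R$ is countable in the
case of $DM(k;R)$. Let $P=\prod_{m=1}^{\infty}\one$. Then the objects $P(j)$
for $j\geq 0$ generate $\cT(k)$ as a localizing subcategory.
\end{theorem}

The next lemma provides the link between function fields and products.

\begin{lemma}
\label{evaluation}
Under assumption (A) or (B), for each $n\geq 1$ there is a pure monomorphism
$G_n\arrow\one^{\flat}$ in $\cT(k)$.
\end{lemma}

\begin{proof}
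In case (A), choose elements $t_1,t_2,\ldots$ of $k$ that are algebraically
independent over the prime field, and call a subfield of $k$ {\it small }if it
is finitely generated. In case (B), let $t_1,t_2,\ldots$ be distinct members of
the given set of variables, and call a subfield {\it small }if it is generated
over $k_0$ by finitely many of the variables. In both cases, $k$ is the
filtered union of its small subfields. Define a sequence of points of
$A^n(k)$ by
$$a_m=(t_{(m-1)n+1},\ldots,t_{mn}).$$

Let $F$ be a small subfield. We claim that for all large $m$, the coordinates
of $a_m$ are algebraically independent over $F$, and base change from $F(a_m)$
to $k$ is faithful on compact objects. In case (B), $F$ involves only finitely
many variables and $k$ is purely transcendental over the infinite field
$F(a_m)$, and so this follows from Lemma \ref{faithful}. In case (A), let $F_0$
be the prime field. The transcendence degree of $F(t_1,\ldots,t_N)$ over
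$F_0(t_1,\ldots,t_N)$ is finite and nonincreasing in $N$, and hence is constant
for $N$ at least some $N_0$. The elements $t_N$ with $N>N_0$ are then
algebraically independent over $F$, and Lemma \ref{faithful} again
proves the claim.

For a nonempty open subset $U$ of $A^n_k$, let $I_U$ be the set of $m$ such that
$a_m\in U$. Since $U$ is defined over a small subfield, the claim shows that
$I_U$ contains all but finitely many positive integers. Conversely, every
cofinite set has the form $I_U$, because the points $a_m$ are distinct. The
morphism $\coprod_{m\in I_U}\Spec k\arrow U$ is natural in $U$. Dualizing
gives a natural map
$$M(U)^*\arrow\prod_{m\in I_U}\one .$$
The colimit of the left side over all $U$ is $G_n$. The colimit of the right
side is the colimit, over all finite sets $J$, of the cone of
$\oplus_{m\in J}\one\arrow \prod_{m=1}^{\infty}\one$. That is $\one^{\flat}$.
So we have defined a morphism $G_n\arrow\one^{\flat}$.

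Let $Y$ be a compact object. A map $Y\arrow G_n$ is represented by a class
$$\alpha\in\Hom(Y\otimes M(U),\one)$$
for some $U$. Its image in $\Hom(Y,\one^{\flat})$ is the sequence of values
$a_m^*\alpha\in\Hom(Y,\one)$. Suppose that this image is zero, so that
$a_m^*\alpha=0$ for all large $m$. By continuity, $Y$, $U$, and $\alpha$ come by
base change from $Y_0$, $U_0$, and $\alpha_0$ over some small subfield $F$.
Choose $m$ for which $a_m^*\alpha=0$ and the claim holds. Then the morphism
$a_m\colon\Spec k\arrow U_0$ factors through the generic point $\eta$
of $U_0$, and it identifies the function field of $U_0$ with $F(a_m)$.
Thus $a_m^*\alpha$ is the base change of $\eta^*\alpha_0$ from $F(a_m)$ to $k$.
By faithfulness, $\eta^*\alpha_0=0$.

By continuity, $\alpha_0$ vanishes on some nonempty open subset of $U_0$.
So $\alpha$ vanishes on a nonempty open subset of $U$, which means that
the given map $Y\arrow G_n$ is zero.
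\end{proof}

\begin{proof}
(Theorem \ref{main}) Let $\cS$ be a localizing subcategory that is closed under
products and contains $\one(j)$ for all $j\geq 0$. Twisting is an equivalence
of categories, and so it preserves sums, products, and pure monomorphisms.
Therefore $\cS$ contains $\one^{\flat}(j)$ for $j\geq 0$. By Lemma
\ref{evaluation} and Theorem \ref{pure}(1), it contains $G_n(j)$ for all
$n\geq 1$ and $j\geq 0$. So $\cS=\cT(k)$ by Theorem \ref{rational}.

Now suppose that $k$ and $R$ are countable. Then $\cT(k)^c$ is countable.
For $SH(k)$, this is a result of Voevodsky, with a proof given by Naumann
and Spitzweck \cite[Theorem 1]{NS}, and it remains true after inverting $e$.
For $DM(k;R)$, we can assume that $k$ is perfect. The twists of the motives
of smooth projective varieties then form a countable set of compact generators,
and the groups of maps between their shifts are higher Chow groups, which are
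countable \cite[section 1]{Totaroadjoint}. Forming cones and summands
preserves countability.

By Lemma \ref{evaluation} and Theorem \ref{pure}(2), $G_n$ is in the localizing
subcategory generated by $\prod_{m=1}^{\infty}\one^{\flat}$. In view of Theorem
\ref{rational}, it remains to show that this product is in the localizing
subcategory generated by $P$. Put $S=\oplus_{m=1}^{\infty}\one$. There is
an exact triangle
$$\prod_{m=1}^{\infty}S\arrow\prod_{m=1}^{\infty}P\arrow
\prod_{m=1}^{\infty}\one^{\flat},$$
whose middle term is isomorphic to $P$. Let $g$ run over the directed set of
sequences of positive integers. The natural map
$$\colim_g\ \prod_{m=1}^{\infty}\one^{\oplus g(m)}\arrow\prod_{m=1}^{\infty}S$$
is an isomorphism, as one checks on maps from compact objects. Each term
of this colimit is isomorphic to $P$. That completes the proof.
\end{proof}

We do not know whether the twists of $P$ generate $DM(\C;\Q)$ as a localizing
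subcategory. For uncountable fields, our proof uses larger products,
and it takes a further limit at the end.

\section{Cellular spectra and adjoint functors}

The spheres $S^{a,b}$ generate the localizing subcategory of
{\it cellular }spectra in $SH(k)$ \cite{DI}. Totaro showed that a product
of rational spheres can fail to be cellular
\cite[Corollary 5.1]{Totaroadjoint}. Over a flexible field, products of
spheres are as far from being cellular as possible.

\begin{corollary}
\label{cellular}
Let $k_0$ be a field of characteristic zero, and let $k=k_0(t_1,t_2,\ldots)$.
Then the smallest subcategory of $SH(k)$ that contains all the spheres $S^{a,b}$
and is closed under limits and colimits is $SH(k)$.

If $k_0$ is countable, then a morphism $E\arrow E'$ in $SH(k)$ is an isomorphism
if and only if
$$\Hom\bigg(\prod_{m=1}^{\infty}S^{a,b},E\bigg)\arrow
\Hom\bigg(\prod_{m=1}^{\infty}S^{a,b},E'\bigg)$$
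is bijective for all integers $a$ and all $b\geq 0$.
\end{corollary}

\begin{proof}
The first statement is case (B) of Theorem \ref{main}. For the second, suppose
that these maps are bijective, and let $C$ be the cone of $E\arrow E'$. The
objects with no nonzero maps to any shift of $C$ form a localizing subcategory.
It contains $P(b)$ for all $b\geq 0$, and so it contains $C$ by Theorem
\ref{main}. Thus $C=0$.
\end{proof}

Next, let $f^*$ be the inclusion of a localizing subcategory $\cS$ of $\cT(k)$.
If $\cS$ is generated by a set of compact objects of $\cT(k)$, then Brown
representability yields adjoint functors $f^*\dashv f_*\dashv f^{(1)}$
\cite[Lemma 2.3]{Totaroadjoint}. For a proper subcategory containing the Tate
objects, this sequence cannot be continued in either direction.

\begin{corollary}
\label{adjoints}
Assume (A) or (B), and let $\cS$ be a proper localizing subcategory of $\cT(k)$.

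(1) If $\cS$ contains $\one(j)$ for all $j\geq 0$, then $\cS$ is not closed
under products, and $f^*$ has no left adjoint.

(2) If $\cS$ contains $\one(j)$ for all $j\in\Z$ and is generated by compact
objects of $\cT(k)$, then $f^{(1)}$ has no right adjoint.
\end{corollary}

\begin{proof}
A strictly full subcategory whose inclusion has a left adjoint is closed under
products. So (1) follows from Theorem \ref{main}.

For (2), suppose that $f^{(1)}$ has a right adjoint. Then it preserves direct
sums, and so $f_*$ preserves compact objects \cite[Theorem 5.1]{Neemanduality}.
Let $M$ be a compact object of $\cT(k)$. The cone $N$ of $f^*f_*M\arrow M$
is compact, and it receives no nonzero maps from objects of $\cS$. Hence
$\Hom(N^*,\one(j)[i])=0$ for all $i$ and $j$. Since $N^*$ is compact, the objects
$D$ with $\Hom(N^*,D[i])=0$ for all $i$ form a localizing subcategory that is
closed under products. By Theorem \ref{main}, it contains $N^*$. So $N=0$,
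and $M$ is in $\cS$. This contradicts the assumption that $\cS$ is proper.
\end{proof}

For example, both parts apply to the subcategory of $DM(\C;\Q)$ generated by
all twists of the motives of smooth projective varieties of dimension at most
$n$, for any $n\geq 0$. That subcategory is proper, since the Hodge realizations
of its compact objects involve only types $(p,q)$ with $|p-q|\leq n$.

\section{Finite coefficients over an algebraically closed field}

For a compact object $N$, write $N^{\perp}$ for the subcategory of objects $D$
with $\Hom(N,D[i])=0$ for all $i$. As we have just used, it is localizing and
closed under products, and it does not contain $N$ unless $N=0$. So the
conclusion of Theorem \ref{main} fails whenever some nonzero compact motive has
no motivic cohomology. This shows that case (A) does not extend to integer
coefficients.

\begin{theorem}
\label{modl}
Let $k$ be an algebraically closed field, $l$ a prime number invertible in $k$,
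and $R=\F_l$ or $\Z[1/e]$. Let $E$ be an elliptic curve over $k$. Then there is
a localizing subcategory of $DM(k;R)$, closed under products, that contains all
Tate motives but does not contain $M(E)$.
\end{theorem}

\begin{proof}
First let $R=\F_l$. For a smooth variety of dimension $d$ over $k$, motivic
cohomology with $\F_l$ coefficients agrees with \'etale cohomology in weights
at least $d$ \cite[Corollary 4.3]{Suslin}. So the motivic cohomology of $k$ is
$\F_l[\tau]$, with $\tau\in H^0(k,\F_l(1))$. The motivic cohomology of $E$
vanishes in negative weights and is spanned by 1 in weight 0. It is therefore
the free $\F_l[\tau]$-module on 1, two classes in $H^1(E,\F_l(1))$, and the class
of a point in $H^2(E,\F_l(1))$. These four classes define a morphism
$$M(E)\arrow T:=\F_l(0)\oplus(\F_l(1)[1])^{\oplus 2}\oplus\F_l(1)[2]$$
that induces an isomorphism on motivic cohomology. Its cone $N$ is compact,
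and $N^{\perp}$ contains all Tate motives.

By Poincar\'e duality, $\Hom(\F_l(1)[1],M(E))\cong H^1(E,\F_l(0))=0$. So $M(E)$
is not isomorphic to $T$, and $N\neq 0$. Since $N^{\perp}$ contains $T$ but not
$N$, it does not contain $M(E)$.

For $R=\Z[1/e]$, take the inverse image of $N^{\perp}$ under the functor
$DM(k;R)\arrow DM(k;\F_l)$. That functor preserves sums and products, because on
underlying motives it is the cone of multiplication by $l$.
\end{proof}

\section{Fields of finite transcendence degree}

When $k$ is algebraic over a finite field, the Tate-Beilinson conjecture implies
that mixed Tate motives are closed under products in $DM(k;\Q)$
\cite[Theorem 8.1]{Totaroadjoint}. We now show that, under the same conjecture,
no finite number of transcendentals is enough for Theorem \ref{main}. We need
only one consequence of the conjecture: that rational equivalence agrees with
$l$-adic homological equivalence, for cycles with $\Q$ coefficients on smooth
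projective varieties over $\F_p$.

\begin{theorem}
\label{charp}
Let $k$ be a field of finite transcendence degree $r$ over $\F_p$. If $r\geq 2$,
assume that rational and homological equivalence agree, as above. Then there is
a proper localizing subcategory of $DM(k;\Q)$ that contains all Tate motives and
is closed under products.
\end{theorem}

\begin{proof}
We use Soul\'e's weight argument. It rests on the fact that the Frobenius
endomorphism of a smooth $\F_p$-scheme $X$ acts on $H^i(X,\Q(j))$ as
multiplication by $p^j$ \cite{Soule, Geisser}.

Let $E$ be an ordinary elliptic curve over $\F_p$, with Frobenius endomorphism
$\pi$. The prime $p$ splits in the quadratic field $L=\Q(\pi)$, and $\pi$ has
valuations 0 and 1 at the two primes above $p$. Put $a=r+1$. The algebra
$L^{\otimes a}$ acts on the motive $h_1(E)^{\otimes a}$. Let $N$ be the summand
corresponding to the factor $L$ given by the multiplication map
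$L^{\otimes a}\arrow L$. Then $N$ is compact, its $l$-adic realization has
dimension 2, and Frobenius acts on it as the element $\pi^a$ of $L$.

Let $Y$ be a smooth projective variety of dimension at most $r$ over $\F_p$. The
Frobenius endomorphism of $M(Y)$ is killed by a nonzero rational polynomial
whose roots are eigenvalues of Frobenius on the $l$-adic cohomology of $Y$.
For $r\leq 1$ this follows from Weil's theory of correspondences on curves, and
in general it follows from our assumption and the Cayley-Hamilton theorem.
Each such eigenvalue $\alpha$ is an algebraic integer, and by Poincar\'e duality
it divides $p^r$.

So Frobenius on $N\otimes M(Y)$ is killed by a polynomial whose roots have the
form $\pi^a\alpha$ or $\overline{\pi}^a\alpha$. None of these is equal to $p^j$
for an integer $j$. Otherwise, $\alpha$ would lie in $L$ and have valuations $j$
and $j-a$ at the primes above $p$, and these cannot both be between 0 and $r$.
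We conclude that $N\otimes M(Y)$ has no motivic cohomology.

For a smooth variety $U$ of dimension at most $r$, de Jong's alterations
\cite{deJong} and the Gysin triangles show that $M(U)$ is obtained from twists of
such motives $M(Y)$ by shifts, cones and summands. So $N\otimes M(U)$ has no
motivic cohomology. Since $k$ is a filtered union of function fields of such
varieties $U$, continuity gives the same for $N_k$. The motive $N_k$ is not zero,
by its $l$-adic realization. Thus $(N_k)^{\perp}$ is the subcategory we want.
\end{proof}

We leave open whether the Tate motives generate $DM(k;\Q)$ under limits and
colimits when $k$ is a number field or $\overline{\Q}$. The proof of Lemma
\ref{evaluation} breaks down there. Indeed, $K_2(k)\otimes\Q=0$, and so the symbol
$\{x_1,x_2\}$ on the torus $(G_m)^2$ vanishes rationally at every closed point,
although it is nonzero at the generic point.

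\section{The weak Chow K\"unneth property}

A scheme $X$ of finite type over $k$ has the {\it weak Chow K\"unneth
property }with $R$ coefficients if $CH_*(X;R)$ maps onto $CH_*(X_K;R)$ for every
finitely generated field $K$ over $k$. Totaro asked whether this forces
$CH_*(X;R)$ to be finitely generated. He proved that it does when $X$ is smooth
and proper \cite[Theorem 4.1]{Totaromotive}, and he proved finite generation in
general under the stronger assumption that the compactly supported motive of $X$
is mixed Tate \cite[Theorem 3.1]{Totaroadjoint}. To remove these assumptions, we
decompose the graph of an alteration in place of the diagonal.

\begin{theorem}
\label{kunneth}
Let $R$ be a commutative ring in which the exponential characteristic of $k$ is
invertible. Let $X$ be a separated scheme of finite type over $k$ that has the
weak Chow K\"unneth property with $R$ coefficients. Then $CH_*(X;R)$ is a
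finitely generated $R$-module.
\end{theorem}

\begin{proof}
All Chow groups in this proof have coefficients in $R$. They are unchanged by
purely inseparable field extensions, and so we can assume that $k$ is perfect.

First, for every $k$-scheme $Y$ of finite type, the product map
$$CH_*(Y)\otimes_R CH_*(X)\arrow CH_*(Y\times X)$$
is surjective. To see this, use induction on $\dim Y$, and reduce to the case
where $Y$ is integral. By assumption, a given class on $Y\times X$ agrees over
the generic point of $Y$ with $[Y]\times b$ for some $b\in CH_*(X)$. The
difference comes from $Y'\times X$ for a proper closed subset $Y'$ of $Y$,
and the induction applies.

Next, for any separated scheme $X$ of finite type over $k$, we claim that there
are a smooth projective scheme $Y$ (not necessarily connected), an open subset
$V\subset Y$, and a proper morphism $g\colon V\arrow X$ such that
$g_*\colon CH_*(V)\arrow CH_*(X)$ is surjective. Again we use induction on
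dimension and assume that $X$ is integral. For each prime $l$ invertible in $k$,
Gabber's theorem says that a projective variety has a smooth projective
alteration of degree prime to $l$ \cite[Expos\'e X, Theorem 2.1]{ILO}. Together
with Chow's lemma, this gives a proper generically finite morphism
$V_l\arrow X$ of degree prime to $l$, with $V_l$ open in a smooth projective
variety. Finitely many of these morphisms have degrees that generate the unit
ideal of $\Z[1/e]$. Over some dense open subset $X^0$ of $X$ they are all finite
and flat. There, pullback followed by pushforward is multiplication by the
degree, and so every class on $X^0$ is a sum of pushforwards. Applying the
induction to $X-X^0$ and taking a disjoint union proves the claim.

Since $g$ is proper, its graph $\Gamma\cong V$ is closed in $Y\times X$. By the
first step, we can write
$$[\Gamma]=\sum_{i=1}^s a_i\times b_i$$
with $a_i\in CH_*(Y)$ and $b_i\in CH_*(X)$. Because $Y$ is smooth, each class
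$z\in CH_*(Y)$ acts on the Chow groups of any scheme of finite type over $Y$,
compatibly with proper pushforward \cite[sections 8.1 and 17.4]{Fulton}. Apply
$z$ to both sides of the equation and push forward along the proper morphism
$Y\times X\arrow X$. This gives
$$g_*(z|_V)=\sum_{i=1}^s\deg(z\cdot a_i)\,b_i.$$
The maps $CH_*(Y)\arrow CH_*(V)\arrow CH_*(X)$ are both surjective. Therefore
$b_1,\ldots,b_s$ generate $CH_*(X)$ as an $R$-module.
\end{proof}

\end{document}
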